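\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\vspace*{1mm}}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\ZC}{\mathcal Z(\mathcal C)}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
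\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\title[The double dual in odd dimension]{Ribbon structures and the double dual in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a finite tensor category over an algebraically closed field of characteristic different from $2$. Suppose that its Frobenius--Perron dimension is an odd integer or, more generally, an algebraic integer lying outside some prime above $2$. We show that Radford's formula then has a square root: the double dual functor of $\C$ is conjugation by a square root of the distinguished invertible object. In particular, $\C$ is spherical whenever it is unimodular; this removes the coprimality hypothesis from a recent theorem of Etingof, Gelaki, Nikshych and Ostrik. The main step is to prove that every braiding on such a category admits a unique ribbon structure.
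\end{abstract}

\maketitle

\section{Introduction}

Most topological uses of a tensor category require an identification of each object with its double dual which respects tensor products, that is, a pivotal structure. State sum invariants of $3$-manifolds need a spherical one (see \cite{BW}), and the invariants and mapping class group representations of Lyubashenko need a ribbon structure (see \cite{Lyu}). Neither is supplied by the axioms. The general result available concerns the \emph{fourth} dual. By the categorical version of Radford's formula \cite{ENO04}, the fourth dual functor of a finite tensor category is conjugation by the distinguished invertible object $D$.

Etingof, Nikshych and Ostrik conjectured in \cite{ENO05} that fusion categories are pivotal, and proved it for complex fusion categories of integer Frobenius--Perron dimension. Their proof uses the positivity of the squared norms of simple objects, which is not available without semisimplicity or in positive characteristic. Indeed, the double dual of a finite tensor category need not even be conjugation by an invertible object; this is shown by the Hopf algebras without pairs in involution found in \cite{Hal}. The criterion of Kauffman and Radford \cite{KR}, extended to finite tensor categories by Shimizu \cite{Shi}, identifies ribbon structures on the Drinfeld center with square roots of Radford's formula. One is thus led to the following question:

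\vspace{1mm}
\noindent{\em Does Radford's formula always have a square root in odd dimension? In particular, is every unimodular finite tensor category of odd Frobenius--Perron dimension pivotal?}
\vspace{1mm}

The closest earlier result is due to Etingof, Gelaki, Nikshych and Ostrik, who needed pivotality for their classification of tensor categories of prime dimension. They proved in \cite[Theorem C]{EGNO26} that, in characteristic zero, a unimodular finite tensor category of odd integer dimension $n$ is pivotal \emph{provided} its center contains a simple projective object of dimension prime to $n$. This condition fails in the basic non-semisimple examples. For instance, for $u_q(\mathfrak{sl}_2)$ at a root of unity of odd order $\ell$, one has $n=\ell^3$, and the only simple projective object of the center has dimension $\ell^2$.

We answer both parts of the question affirmatively, with no condition on projective objects. We also allow the dimension to be irrational and the field to have any characteristic other than $2$. Call a finite tensor category \emph{odd} if its Frobenius--Perron dimension lies outside at least one prime ideal above $2$ (Definition \ref{odd}).

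\begin{thm}\label{main}
Let $\C$ be an odd finite tensor category over an algebraically closed field of characteristic different from $2$, and let $e$ be the order of its distinguished invertible object $D$.
\begin{enumerate}
\item Every braiding on $\C$ admits a unique ribbon structure. So does the canonical braiding on the Drinfeld center of $\C$.
\item The number $e$ is odd and, for $g=D^{\otimes (e+1)/2}$, there is an isomorphism of tensor functors
\[
X^{**}\cong g\otimes X\otimes g^{-1}.
\]
\item If $\C$ is unimodular, then it is pivotal and has a unique spherical structure.
\end{enumerate}
\end{thm}

The examples in \cite{Hal} show that the parity assumption cannot be dropped. We make no claim in even dimension or in characteristic $2$.

The paper is arranged as follows.

Section \ref{prelim} fixes notation and collects standard facts on dimensions and twists, mostly from \cite{EGNO}. It ends with two elementary lemmas on finitely generated fields.

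Section \ref{ribbon} contains the proof of the braided statement, in three parts. We first adjoin a twist formally, which doubles the category; this construction goes back to \cite{RT} for Hopf algebras (see also \cite{Kol}). We then rotate $2^k$ copies of an object around a central strand. The $2^k$-th power of this rotation is a ratio of twists, as in the theory of generalized Frobenius--Schur indicators \cite{NS}, and Galois theory forces certain multiplicities to be highly divisible by $2$. Arguments combining rotation with Galois theory were used earlier for Cauchy's theorem in \cite{KSZ}. In the last part, we show that oddness turns this divisibility into an exact multiplicativity, which splits the double cover. The idea of using the sign object and half of the regular element modulo a prime above $2$ appears in the proof of \cite[Theorem B]{EGNO26}.

In Section \ref{dd}, we apply the braided statement to the Drinfeld center, finish the proof of Theorem \ref{main}, and record some consequences. A few questions are listed at the end.

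\section{Preliminaries}\label{prelim}

\subsection{Notation}
Our terminology is that of \cite{EGNO}.
\begin{enumerate}
\item $\kk$ is an algebraically closed field of characteristic different from $2$, and $\C$ is a finite tensor category over $\kk$. We suppress the associativity and unit constraints, as well as the structure maps of tensor functors.
\item $\Irr(\C)$ is the set of isomorphism classes of simple objects and $\Gr(\C)$ is the Grothendieck ring. For $L\in\Irr(\C)$, we write $P_L$ for its projective cover and $[X:L]=\dim\Hom(P_L,X)$ for its multiplicity as a composition factor of $X$.
\item $\Inv(\C)$ is the finite group of isomorphism classes of invertible objects. For $g\in \Inv(\C)$, the tensor autoequivalence $g\otimes(-)\otimes g^{-1}$ is denoted by $\Ad(g)$.
\item $T=(-)^{**}$ is the double dual functor, and $\Aut_\otimes(\Id_\C)$ is the abelian group of tensor automorphisms of the identity functor.
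\item $\ZC$ is the Drinfeld center and $F:\ZC\to\C$ is the forgetful functor.
\item If $\C$ has a braiding $c$, we put $M_{X,Y}=c_{Y,X}\,c_{X,Y}$. By naturality, $M_{X,Y}$ commutes with $a\otimes b$ for all $a\in\End(X)$ and $b\in\End(Y)$. We write $\Delta^2$ for the full twist in a braid group, and also for the automorphism which it induces on a tensor product of objects.
\end{enumerate}

\subsection{Frobenius--Perron dimensions}
We write $d:\Gr(\C)\to\mathbb R$ for the Frobenius--Perron dimension. It is a ring homomorphism, and $d(X)$ is a positive algebraic integer for every nonzero object $X$. The regular element and the dimension of $\C$ are
\[
R=\sum_{L\in\Irr(\C)}d(L)\,[P_L],\qquad \FPdim\C=d(R).
\]
By \cite[Section 6.1]{EGNO},
\begin{equation}\label{reg}
xR=d(x)R\quad\text{for all }x\in\Gr(\C).
\end{equation}
The center $\ZC$ is a braided finite tensor category of dimension $(\FPdim\C)^2$ \cite[Theorem 7.16.6]{EGNO}. If $\mathcal D\subset\C$ is a tensor subcategory, then $\FPdim\C/\FPdim\mathcal D$ is an algebraic integer \cite[Theorem 7.17.6]{EGNO}.

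\begin{defn}\label{odd}
We call $\C$ odd if, in the ring of integers of a number field containing $\FPdim\C$, some prime ideal contains $2$ and does not contain $\FPdim\C$.
\end{defn}

This does not depend on the number field. It holds if $\FPdim\C$ is an odd integer, and more generally if it has odd norm. If $\C$ is odd, then so is $\ZC$.

\begin{lem}\label{oddgroups}
If $\C$ is odd, then $\Inv(\C)$ and $\Aut_\otimes(\Id_\C)$ are finite groups of odd order.
\end{lem}
\begin{pf}
Suppose $g\in\Inv(\C)$ has order $2$. The direct sums of copies of $\one$ and $g$ form a tensor subcategory of dimension $2$. Then $\FPdim\C/2$ is an algebraic integer, which contradicts oddness.

Every $\xi\in\Aut_\otimes(\Id_\C)$ is a half-braiding on $\one$, and $\xi\mapsto(\one,\xi)$ embeds $\Aut_\otimes(\Id_\C)$ in $\Inv(\ZC)$. The latter group has odd order by the first part.
\end{pf}

\subsection{Twists and pivotal structures}
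A \emph{pivotal structure} is an isomorphism of tensor functors $j:\Id_\C\to T$. The \emph{distinguished invertible object} $D$ is the socle of $P_{\one}$, and $\C$ is \emph{unimodular} if $D\cong\one$. Radford's formula \cite[Theorem 3.3]{ENO04} is a canonical isomorphism of tensor functors
\begin{equation}\label{radford}
T^2\cong\Ad(D).
\end{equation}
For unimodular $\C$ it gives an isomorphism $\delta:\Id_\C\to T^2$. Following \cite{DSS}, a pivotal structure $j$ is then called \emph{spherical} if $j_{TX}\,j_X=\delta_X$ for all $X$.

Now let $\C$ be braided. A \emph{twist} is a natural automorphism $\theta$ of $\Id_\C$ satisfying
\[
\theta_{X\otimes Y}=M_{X,Y}\,(\theta_X\otimes\theta_Y).
\]
If $\theta$ is a twist, then the formula $(\theta^\vee_X)^*=\theta_{X^*}$ defines another twist $\theta^\vee$. A \emph{ribbon structure} is a twist with $\theta^\vee=\theta$.

The Drinfeld isomorphism $u:\Id_\C\to T$ satisfies
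\[
u_X\otimes u_Y=u_{X\otimes Y}\,M_{X,Y}
\]
(see \cite[Sections 8.9 and 8.10]{EGNO}). Hence $u\theta$ is a pivotal structure for every twist $\theta$.

Let $\bar u$ be the Drinfeld isomorphism of the reverse braiding, so that $\bar u_X\otimes\bar u_Y=\bar u_{X\otimes Y}M_{X,Y}^{-1}$. Then $z=u^{-1}\bar u$ is a natural automorphism of $\Id_\C$, and
\begin{equation}\label{z}
z_{X\otimes Y}=M_{X,Y}^2\,(z_X\otimes z_Y),\qquad z_{\one}=\id.
\end{equation}
So a candidate for the square of a twist always exists. The difficulty is to choose the signs of its square root coherently.

\subsection{Finitely generated fields}
A field is called finitely generated if it is finitely generated over its prime field.

\begin{lem}\label{form}
Let $\C$ be braided, and fix finitely many objects of $\C$ and finitely many morphisms between them. There exist a finitely generated subfield $K\subset\kk$, a $K$-linear braided monoidal category $\C_K$, and a $K$-linear braided monoidal functor $\C_K\to\C$, $X\mapsto X_\kk$, such that
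\begin{enumerate}
\item $\Hom_{\C_K}(X,Y)\otimes_K\kk\to\Hom_\C(X_\kk,Y_\kk)$ is bijective for all $X$ and $Y$;
\item the given objects and morphisms come from $\C_K$.
\end{enumerate}
\end{lem}
\begin{pf}
Identify $\C$ with the category of finite dimensional modules over a finite dimensional algebra $\Lambda$. The tensor product is exact in each variable, so it has the form
\[
(X,Y)\mapsto B\otimes_{\Lambda\otimes\Lambda}(X\otimes_\kk Y)
\]
for a finite dimensional bimodule $B$. By the Eilenberg--Watts theorem, the associativity constraint, the unit constraints and the braiding are given by finitely many maps between finite dimensional bimodules built from $\Lambda$, $B$ and the module $\one$.

Choose bases of $\Lambda$, $B$, $\one$ and the given objects, and adjoin their structure constants to the prime field. All the bimodules just mentioned are defined over the resulting field. Adjoin also the matrix entries of the bimodule maps and of the given morphisms, and call the result $K$. The finite dimensional modules over the $K$-form of $\Lambda$ form the required category.
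\end{pf}

\begin{lem}\label{degree}
Let $K\subset\kk$ be finitely generated, and let $\lambda\in K^\times$ be an element which is not a root of unity of odd order. For every $j\geq0$ there exists $k_0$ with the following property: if $k\geq k_0$ and $\omega\in\kk$ satisfies $\omega^{2^k}=\lambda$, then $2^j$ divides $[K(\omega):K]$.
\end{lem}
\begin{pf}
The field $K(\omega)$ is obtained from $K$ by extracting $k$ square roots in succession, so its degree is a power of $2$. If the assertion fails, there are therefore arbitrarily large $k$ for which some $2^k$-th root $\omega$ of $\lambda$ has degree dividing $2^j$.

\noindent{\bf Case 1:} $\lambda$ is not a root of unity. Taking norms in $\omega^{2^k}=\lambda$ shows that $\lambda^{2^j}$ is a $2^k$-th power in $K^\times$. This cannot hold for arbitrarily large $k$, because the multiplicative group of a finitely generated field is free abelian modulo torsion.

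\noindent{\bf Case 2:} $\lambda$ is a root of unity of even order. Then $K(\omega)$ contains a primitive $2^{k+1}$-th root of unity $\zeta$. The algebraic closure $K_0$ of the prime field in $K$ is a finite field or a number field. Hence $[K(\zeta):K]=[K_0(\zeta):K_0]$ tends to infinity with $k$, again a contradiction.
\end{pf}

\section{Ribbon structures in odd dimension}\label{ribbon}

In this section $\C$ is braided, and our goal is the following theorem.

\begin{thm}\label{braided}
Every odd braided finite tensor category over $\kk$ has a unique ribbon structure.
\end{thm}

Oddness is not needed until Subsection \ref{proof}.

\subsection{A double cover of $\C$}
With $z$ as in \eqref{z}, define a category $\hC$ as follows.
\begin{itemize}
\item An object is a pair $\bX=(X,a)$, where $X\in\C$ and $a\in\Aut(X)$ satisfies $a^2=z_X$. We write $a_\bX$ for $a$.
\item A morphism $(X,a)\to(Y,b)$ is a morphism $f:X\to Y$ with $fa=bf$.
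\item The tensor product is $(X,a)\otimes(Y,b)=\big(X\otimes Y,\;M_{X,Y}(a\otimes b)\big)$, and the unit is $(\one,\id)$.
\end{itemize}
The tensor product is well defined by \eqref{z}. It is associative because
\[
M_{X\otimes Y,Z}\,(M_{X,Y}\otimes\id)=\Delta^2=M_{X,Y\otimes Z}\,(\id\otimes M_{Y,Z}).
\]
By induction, we get
\begin{equation}\label{fulltwist}
a_{\bX_1\otimes\cdots\otimes\bX_n}=\Delta^2\,(a_{\bX_1}\otimes\cdots\otimes a_{\bX_n}).
\end{equation}
Since $c_{X,Y}M_{X,Y}=M_{Y,X}c_{X,Y}$, the braiding of $\C$ is also a braiding of $\hC$.

The algebra $\End(\Id_\C)$ is commutative and finite dimensional. As $\kk$ is algebraically closed of characteristic different from $2$, every unit of this algebra has a square root. Fix a natural automorphism $r$ of $\Id_\C$ with $r^2=z$. For an object $(X,a)$ of $\hC$, the map $r_X$ is central in $\End(X)$, so $r_X^{-1}a$ is an involution. Its eigenspaces give a decomposition
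\begin{equation}\label{split}
(X,a)=(X_+,\,r_{X_+})\oplus(X_-,\,-r_{X_-}).
\end{equation}
There are no nonzero morphisms between objects of these two types. Thus $\hC$ is $\C\oplus\C$ as an abelian category, and its tensor product is exact. Its simple objects are the pairs $(L,\pm r_L)$ with $L\in\Irr(\C)$, and their projective covers are $(P_L,\pm r_{P_L})$. When $\bX$ is simple, we regard $a_\bX$ as an element of $\kk^\times$.

\begin{rem}\label{ring}
The ring $\Gr(\hC)$ is commutative. Let $s\in\Gr(\hC)$ be the class of $(\one,-\id)$. Multiplication by $s$ sends $[(X,a)]$ to $[(X,-a)]$. Hence forgetting $a$ defines a surjective ring homomorphism $\Gr(\hC)\to\Gr(\C)$ with kernel $(1-s)\Gr(\hC)$. Its composition with $d$ will again be denoted by $d$.
\end{rem}

\subsection{Divisibility coming from rotation}

\begin{lem}\label{rotation}
Let $\bV,\bX,\bY\in\hC$, with $\bX$ and $\bY$ simple. Suppose that $\lambda=a_\bY/a_\bX$ is not a root of unity of odd order. Then the integers
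\[
[\bV^{\otimes 2^k}\otimes\bX:\bY]
\]
tend to $0$ in the $2$-adic topology as $k\to\infty$.
\end{lem}
\begin{pf}
Let $V$ and $X$ be the underlying objects of $\bV$ and $\bX$, and let $(P,b)$ be the projective cover of $\bY$. The algebra $\End(P)$ is local and $b$ induces the scalar $a_\bY$ on the head of $P$. So $b-a_\bY$ is nilpotent.

Apply Lemma \ref{form} to the objects $V,X,P$ and the morphisms $a_\bV,b$, and enlarge the field $K$ so that it contains $a_\bX$ and $a_\bY$. Note that $K$ does not depend on $k$.

Put $m=2^k$, and define an automorphism of $V^{\otimes m}\otimes X$ by
\[
\rho=\big(\id_{V^{\otimes(m-1)}}\otimes M_{V,X}\big)\,\big(c_{V,V^{\otimes(m-1)}}\otimes\id_X\big)\,\big(a_\bV\otimes\id_{V^{\otimes(m-1)}\otimes X}\big).
\]
The underlying braid on $m+1$ strands is $\beta=\sigma_m^2\sigma_{m-1}\cdots\sigma_1$. If the last strand is placed at the center of a disc and the others on a circle around it, then $\beta$ is the rotation through $2\pi/m$. This gives the classical identity $\beta^m=\Delta^2$.

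During $m$ applications of $\rho$, each strand labelled $V$ acquires the morphism $a_\bV$ exactly once. By naturality of the braiding and \eqref{fulltwist},
\begin{equation}\label{power}
\rho^m=\Delta^2\,(a_\bV^{\otimes m}\otimes\id_X)=a_\bX^{-1}\,a_{\bV^{\otimes m}\otimes\bX}.
\end{equation}
Consequently, the multiplicity in question is the dimension of
\[
H=\Hom_{\hC}\big((P,b),\bV^{\otimes m}\otimes\bX\big)=\big\{f\in\Hom_\C(P,V^{\otimes m}\otimes X):\ \rho^mf=a_\bX^{-1}fb\big\}.
\]

The operator $f\mapsto\rho f$ preserves $H$. Since $b-a_\bY$ is nilpotent, each of its eigenvalues $\omega$ on $H$ satisfies $\omega^m=\lambda$. Both $H$ and this operator are defined over $K$, so its characteristic polynomial lies in $K[t]$.

Now fix $j$. By Lemma \ref{degree}, for all large $k$, every irreducible factor of this polynomial has degree divisible by $2^j$. Hence $2^j$ divides $\dim H$.
\end{pf}

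\subsection{Proof of Theorem \ref{braided}}\label{proof}
From now on $\C$ is odd. Let $\Theta\subset\kk^\times$ be the group generated by the scalars $a_\bX$, where $\bX$ runs over the simple objects of $\hC$. It is finitely generated and contains $-1$. Let $\Theta_2$ be its subgroup of elements of $2$-power order, which is a finite cyclic direct factor of $\Theta$. Fix a projection
\[
\pi:\Theta\to\Theta_2.
\]
Then $\pi(-1)=-1$, and $\pi$ is trivial on elements of odd order. Let $\psi:\Theta\to\mathbb C^\times$ be the composition of $\pi$ with an embedding of $\Theta_2$ in $\mathbb C^\times$.

Define an additive map $\Phi:\Gr(\hC)\to\mathbb C$ by
\[
\Phi([\bX])=\psi(a_\bX)\,d(\bX)\qquad\text{for simple }\bX.
\]
It satisfies $\Phi(1)=1$ and $\Phi(sx)=-\Phi(x)$.

\begin{prop}\label{hom}
$\Phi$ is a ring homomorphism.
\end{prop}
\begin{pf}
Take a number field containing $\psi(\Theta)$ and all the numbers $d(L)$. By oddness, its ring of integers has a prime above $2$ which does not contain $\FPdim\C$. Let $\OO$ be the localization at this prime. It is a discrete valuation ring whose maximal ideal $\p$ contains $2$, and $\FPdim\C$ is a unit of $\OO$.

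Put $A=\Gr(\hC)\otimes_{\mathbb Z}\OO$, and extend $d$ and $\Phi$ to $\OO$-linear maps $A\to\OO$. The commutative ring $A$ acts on $A^\vee=\Hom_\OO(A,\OO)$ by $(x\varphi)(x')=\varphi(xx')$. Set
\[
W=A\Phi\subset A^\vee,\qquad\overline W=W/\p W,\qquad I=\ker(d:A\to\OO).
\]
We will show that $W$ has rank one over $\OO$.

\vspace{1mm}
\noindent{\em Every element of $I$ acts nilpotently on $\overline W$:}
Let $\bV\in\hC$, let $\bX$ be simple, and put $m=2^k$. Since $d$ is multiplicative,
\[
\Phi([\bV]^m[\bX])-d(\bV)^m\,\Phi([\bX])=\sum_{\bY\text{ simple}}[\bV^{\otimes m}\otimes\bX:\bY]\;d(\bY)\,\big(\psi(a_\bY)-\psi(a_\bX)\big).
\]
If $a_\bY/a_\bX$ is a root of unity of odd order, the corresponding term is zero. Every other term tends to zero $\p$-adically as $k\to\infty$, by Lemma \ref{rotation}. Thus the elements
\[
\big([\bV]^{m}-d(\bV)^{m}\big)\Phi\in W
\]
tend to zero in $A^\vee$.

The $\OO$-module $A^\vee$ is free of finite rank, so $W\cap\p^nA^\vee\subset\p W$ for some $n$. Hence the above elements lie in $\p W$ for large $k$. As $A$ is commutative and $\Phi$ generates $W$, it follows that $[\bV]^m-d(\bV)^m$ annihilates $\overline W$.

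The field $\OO/\p$ has characteristic $2$, so $([\bV]-d(\bV))^m$ also annihilates $\overline W$. The elements $[\bV]-d(\bV)$ commute and span $I$ over $\OO$, and the claim follows.

\vspace{1mm}
\noindent{\em $I$ annihilates $\overline W$:}
Consider the lift
\[
y=\sum_{L\in\Irr(\C)}d(L)\,[(P_L,r_{P_L})]\in A
\]
of the regular element $R$. Here $d(y)=\FPdim\C$ is a unit and $y-d(y)\in I$. By the previous step, $y$ acts invertibly on $\overline W$.

Let $x\in I$. By \eqref{reg}, the image of $xy$ in $\Gr(\C)\otimes\OO$ is zero, so $xy\in(1-s)A$ by Remark \ref{ring}. Since $s\Phi=-\Phi$, the element $1-s$ acts on $W$ as multiplication by $2$, and hence on $\overline W$ as zero. Therefore $xy$ annihilates $\overline W$, and so does $x$.

\vspace{1mm}
Since $A=\OO\cdot1+I$, the image of $\Phi$ now spans $\overline W$ over $\OO/\p$. By Nakayama's lemma, $W=\OO\Phi$. So for each $x\in A$, the functional $x\Phi$ is a scalar multiple of $\Phi$. Evaluating at $1$ shows that the scalar is $\Phi(x)$. Thus $\Phi(xx')=\Phi(x)\Phi(x')$ for all $x,x'\in A$.
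\end{pf}

\begin{cor}\label{grading}
There exists a tensor automorphism $\xi$ of the identity functor of $\hC$ such that $\xi_{(X,-a)}=-\xi_{(X,a)}$ for every object $(X,a)$.
\end{cor}
\begin{pf}
For simple $\bX$ and $\bY$, Proposition \ref{hom} gives
\[
\psi(a_\bX)\psi(a_\bY)=\sum_{\bZ\text{ simple}}\frac{[\bX\otimes\bY:\bZ]\,d(\bZ)}{d(\bX)\,d(\bY)}\;\psi(a_\bZ).
\]
The right side is a convex combination of complex numbers of absolute value $1$, and the left side has absolute value $1$. Hence
\begin{equation}\label{mult}
\pi(a_\bZ)=\pi(a_\bX)\,\pi(a_\bY)\quad\text{whenever }[\bX\otimes\bY:\bZ]\neq0.
\end{equation}

An arbitrary object $(X,a)$ is the direct sum of the generalized eigenspaces of $a$. The eigenvalues belong to $\Theta$, since they occur on composition factors. Let $\xi_{(X,a)}$ act by the scalar $\pi(\lambda)$ on the summand with eigenvalue $\lambda$. Morphisms of $\hC$ respect these decompositions, so $\xi$ is natural.

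Suppose that $a$ and $b$ have single eigenvalues $\lambda$ and $\mu$. By \eqref{mult} and exactness of the tensor product, every composition factor $\bZ$ of $(X,a)\otimes(Y,b)$ satisfies $\pi(a_\bZ)=\pi(\lambda)\pi(\mu)$. So $\xi$ acts on this tensor product by the scalar $\pi(\lambda)\pi(\mu)$, which shows that $\xi$ is monoidal. The last property follows from $\pi(-1)=-1$.
\end{pf}

\noindent{\em Proof of Theorem \ref{braided}:}
For $X\in\C$, put
\[
\theta_X=r_X\,\xi_{(X,r_X)}^{-1}.
\]
This is a natural automorphism of $\Id_\C$. By \eqref{split} and the sign property of $\xi$, we have
\[
\theta_X=a\,\xi_{(X,a)}^{-1}\quad\text{for \emph{every} object }(X,a)\text{ of }\hC.
\]
Applying this to $(X,r_X)\otimes(Y,r_Y)$, and using that $\xi$ is monoidal, we obtain
\[
\theta_{X\otimes Y}=M_{X,Y}\,(r_X\otimes r_Y)\,\big(\xi_{(X,r_X)}\otimes\xi_{(Y,r_Y)}\big)^{-1}=M_{X,Y}\,(\theta_X\otimes\theta_Y).
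\]
So $\theta$ is a twist on $\C$.

The twists on $\C$ are exactly the products $\theta\eta$ with $\eta\in\Aut_\otimes(\Id_\C)$. In particular, $\theta^\vee=\theta\gamma$ for some $\gamma$ in this group. Since $\eta_{X^*}=(\eta_X^*)^{-1}$, we have $(\theta\eta)^\vee=\theta\gamma\eta^{-1}$. Thus $\theta\eta$ is a ribbon structure if and only if $\eta^2=\gamma$. By Lemma \ref{oddgroups}, this equation has exactly one solution. \qed

\section{The double dual functor}\label{dd}

We no longer assume that $\C$ is braided.

\subsection{From the center back to the category}
The following lemma is contained in Shimizu's description of the pivotal structures of the center \cite[Section 5]{Shi}. We include a short proof.

\begin{lem}\label{inner}
If $\ZC$ is pivotal, then $T\cong\Ad(h)$ as tensor autoequivalences of $\C$, for some $h\in\Inv(\C)$.
\end{lem}
\begin{pf}
The forgetful functor $F$ commutes with duals. So a pivotal structure on $\ZC$ gives an isomorphism of tensor functors $\alpha:TF\to F$. Let $\ZC$ act on $\C$ through $F$. The maps
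\[
\alpha_Z\otimes\id:\ T(FZ\otimes X)=TFZ\otimes TX\longrightarrow FZ\otimes TX
\]
make $T$ an autoequivalence of this module category.

By \cite[Proposition 7.13.8 and Theorem 7.12.11]{EGNO}, the category of $\ZC$-module endofunctors of $\C$ is $\C\boxtimes\C^{\mathrm{op}}$. Here $h\boxtimes h'$ corresponds to the functor $h\otimes(-)\otimes h'$, with module structure given by the half-braidings. Every invertible object of $\C\boxtimes\C^{\mathrm{op}}$ has the form $h\boxtimes h'$ with $h$ and $h'$ invertible. For the object corresponding to $T$, we must have $h'\cong h^{-1}$, because $T\one=\one$.

We thus have an isomorphism of module functors $\eta:T\to\Ad(h)$, which we rescale so that $\eta_{\one}=\id$. The module structure of $\Ad(h)$ is $\alpha'_Z\otimes\id$, where $\alpha'_Z:\Ad(h)(FZ)\to FZ$ comes from the half-braiding of $Z$. Compatibility of $\eta$ with the module structures reads
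\[
(\alpha'_Z\otimes\id)\,\eta_{FZ\otimes X}=\alpha_Z\otimes\eta_X.
\]
Taking $X=\one$ gives $\alpha'_Z\,\eta_{FZ}=\alpha_Z$. Hence
\[
\eta_{Y\otimes X}=\eta_Y\otimes\eta_X
\]
whenever $Y=FZ$. Both sides are natural transformations between exact functors of $Y$, so the equality passes to subquotients. Every object of $\C$ is a subquotient of some $FZ$ \cite[Corollary 7.13.11]{EGNO}. Therefore $\eta$ is monoidal.
\end{pf}

\noindent{\em Proof of Theorem \ref{main}:}
Part (1) is Theorem \ref{braided}, applied to $\C$ and to the odd category $\ZC$.

In particular, $\ZC$ is pivotal, and Lemma \ref{inner} gives $T\cong\Ad(h)$. By Lemma \ref{oddgroups}, both $h$ and $D$ have odd order. So $e$ is odd, and $T$ has odd order in the group of isomorphism classes of tensor autoequivalences of $\C$. By \eqref{radford}, this order divides $2e$, and hence it divides $e$. Therefore
\[
T\cong T^{e+1}=(T^2)^{(e+1)/2}\cong\Ad\big(D^{\otimes(e+1)/2}\big),
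\]
which proves (2).

If $\C$ is unimodular, then (2) provides a pivotal structure $j$. Write $j_{TX}j_X=\delta_X\gamma_X$ with $\gamma\in\Aut_\otimes(\Id_\C)$. Every pivotal structure has the form $j\eta$ with $\eta\in\Aut_\otimes(\Id_\C)$, and replacing $j$ by $j\eta$ replaces $\gamma$ by $\gamma\eta^2$. By Lemma \ref{oddgroups}, exactly one $\eta$ satisfies $\gamma\eta^2=1$. This proves (3). \qed

\subsection{Some consequences}
A modular category in the sense of \cite{Lyu} is a factorizable finite tensor category with a ribbon structure.

\begin{cor}
Let $\C$ be an odd finite tensor category over $\kk$.
\begin{enumerate}
\item $\ZC$ is modular. If $\C$ is braided and factorizable, then $\C$ is modular.
\item The order of the double dual functor of $\C$ is odd and divides $\FPdim\C$ in the ring of algebraic integers.
\end{enumerate}
\end{cor}
\begin{pf}
The center is factorizable \cite[Proposition 8.6.3]{EGNO}, so (1) follows from Theorem \ref{main}(1). We saw above that the order of $T$ divides the odd number $e$. The direct sums of powers of $D$ form a tensor subcategory of dimension $e$, and this gives (2).
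\end{pf}

\begin{cor}
Let $H$ be a Hopf algebra of odd dimension over $\kk$.
\begin{enumerate}
\item Every quasitriangular structure on $H$ has a unique ribbon element, and so does the Drinfeld double of $H$.
\item If $H$ is unimodular, then the square of its antipode is conjugation by a group-like element.
\end{enumerate}
\end{cor}
\begin{pf}
The category of finite dimensional $H$-modules has Frobenius--Perron dimension $\dim H$, and it is unimodular exactly when $H$ is. Its ribbon structures correspond to ribbon elements, and its pivotal structures correspond to group-like elements implementing the square of the antipode. Its center is the module category of the Drinfeld double. Now apply Theorem \ref{main}.
\end{pf}

\vspace{4mm}
\begin{center}
{\bf Some questions.}
\end{center}

The assumption on the characteristic was used in Lemma \ref{degree} and in the decomposition \eqref{split}. We do not know whether Theorem \ref{main} holds in characteristic $2$.

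In the proof of Proposition \ref{hom}, the ideal $I$ acts nilpotently on $\overline W$ for every braided finite tensor category; oddness was needed only to force $W$ to have rank one. A bound on this rank in terms of the $2$-part of $\FPdim\C$ might determine the smallest power of $2$ which can occur in the dimension of a braided category without a twist. It is also natural to ask whether the order of the double dual functor divides $\FPdim\C$ for every finite tensor category. Radford's formula gives this only up to a factor of $2$.

\end{document}
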